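\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\tikzstyle{knot}=[thick]

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\CKh}{\mathit{CKh}}
\newcommand{\KhL}{\mathit{Kh}_{\mathscr{L}}}
\newcommand{\xo}{\mathrm{xo}}
\newcommand{\ol}{\overline}
\newcommand{\from}{\colon}
\newcommand{\Res}{\mathscr{B}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bzero}{\mathbf{0}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
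\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Khovanov bound on ribbon distance is optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Sarkar showed that knots at ribbon distance $d$ have the same Lee
  homology after multiplication by $(2X)^d$. We lift this to the chain
  level and prove a converse: every summand of the Khovanov complex of
  a knot on which $(2X)^d$ is null-homotopic already occurs for a
  ribbon knot with $d$ bands. In particular, the multiplier $(2X)^d$
  is optimal for every $d$ and over every ring.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Deformations of Khovanov homology~\cite{Kho00,Lee05,Bar05} constrain
knot cobordisms in two ways. Their free part bounds the
genus~\cite{Ras10}, while their torsion bounds the number of
elementary moves, such as crossing changes~\cite{Ali19,AD19} or
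saddles. For saddles, the basic result is Sarkar's
theorem~\cite{Sar20} that knots $K,K'$ at ribbon distance $d$ satisfy
\begin{equation}\label{eq:sarkar}
  (2X)^d\KhL(K)\cong(2X)^d\KhL(K'),
\end{equation}
where $\KhL$ is Lee's deformation. Gujral~\cite{Guj} proved versions
for Bar-Natan homology and $\alpha$-homology, and Zhuang~\cite{Zhu22}
extended the resulting bound on torsion to cobordisms of positive
genus. Juh\'asz, Miller and Zemke~\cite{JMZ20} proved the analogue in
knot Floer homology, and used torus knots to show that their bound is
attained for every $d$.

On the Khovanov side, the examples in~\cite{Sar20} are known to attain
the bound only for $d\leq2$. The torsion there tends to be short: its
order is at most $2$ for knots with up to $16$ crossings~\cite{Sch25},
and the largest published orders that we know of are $3$~\cite{MM20}
and $4$~\cite{Sch25}. So one might hope to lower the exponent
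in~\eqref{eq:sarkar}, or to find further restrictions on the summands
of the chain complex. We show that neither is possible.

We write $\CKh(K)$ for the Khovanov complex associated to the
Frobenius algebra $V=R[X]/(X^2-hX-t)$, regarded as a complex of
$V$-modules, and we put $H=2X-h$ (see Section~\ref{sec:khovanov}). In
Lee's theory $H=2X$. A \emph{summand} always means a direct summand up
to homotopy equivalence and grading shift.

\begin{theorem}\label{thm:main}
  Fix $d\geq1$.
  \begin{enumerate}[leftmargin=*]
  \item\label{it:bound} If $K$ and $K'$ are at ribbon distance at most
    $d$, then
    \[
    \CKh(K)\oplus N\simeq\CKh(K')\oplus N'
    \]
    for some complexes $N,N'$ on which $H^d$ is null-homotopic.
  \item\label{it:converse} Conversely, for every knot $K$ there is a
    ribbon knot $J$, whose band number and ribbon distance from the
    unknot both equal $d$, such that over every ground ring
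    \[
    \Cone\big(H^d\from\CKh(K)\to\CKh(K)\big)
    \]
    is a summand of $\CKh(J)$. In particular, every summand of
    $\CKh(K)$ on which $H^d$ is null-homotopic is a summand of
    $\CKh(J)$.
  \end{enumerate}
\end{theorem}

Part~(\ref{it:bound}) implies~\eqref{eq:sarkar} on passing to
homology, and it follows by running known arguments at the chain
level. The substance of the paper is Part~(\ref{it:converse}). The two
parts together determine which torsion summands of knot complexes are
compatible with a given ribbon distance.

\begin{corollary}\label{cor:summands}
  Assume $H$ is not a zero divisor in $V$, and let $d\geq1$. Let $M$
  be a summand of the complex of some knot, on which some power of $H$
  is null-homotopic. The following are equivalent.
  \begin{enumerate}[leftmargin=*,label=(\alph*)]
  \item $H^d$ is null-homotopic on $M$.
  \item $M$ is a summand of the complex of a ribbon knot with band
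    number at most $d$.
  \item $M$ is a summand of the complex of a knot at ribbon distance
    at most $d$ from the unknot.
  \end{enumerate}
\end{corollary}

They also turn~\eqref{eq:sarkar} into an equivalence. Over the
integers this says that the factor $2^d$ is needed, as well as the
factor $X^d$.

\begin{corollary}\label{cor:optimal}
  For every $d\geq1$ there is a ribbon knot $J_d$ with the following
  properties.
  \begin{enumerate}[leftmargin=*]
  \item Its band number, its ribbon distance from the unknot $U$, and
    its extortion order over every field with $2\neq0$ are all equal
    to $d$. So is the $h$-torsion order of its Bar-Natan homology over
    $\FF_2$.
  \item For every ground ring and every $f\in V$, the following are
    equivalent, the isomorphisms being of $V$-modules.
    \begin{enumerate}[leftmargin=*,label=(\alph*)]
    \item $f$ is divisible by $H^d$.
    \item $f\Kh(K)\cong f\Kh(K')$ for all $K,K'$ at ribbon distance at
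      most $d$.
    \item $f\Kh(J_d)\cong f\Kh(U)$.
    \end{enumerate}
  \end{enumerate}
\end{corollary}

The knots are explicit, and the proofs use no computer calculation.
We control only the stated summands, and not their grading shifts or
the rest of the complex.

\subsection*{Acknowledgment} The proof of
Theorem~\ref{thm:main}(\ref{it:bound}) follows Sarkar~\cite{Sar20} and
Levine--Zemke~\cite{LZ19}. Our bands are modeled on the usual ribbon
disk for the sum of a knot and its mirror, which is also the disk used
in~\cite{JMZ20}. We learned to look for long torsion in twisted knots
from Manolescu--Marengon~\cite{MM20}, and to study the last
homological degree of a twisted diagram from Rozansky~\cite{Roz} and
Willis~\cite{Wil21}. Section~\ref{sec:circles} was guided by the
description of Bar-Natan skein modules in terms of tubing of
surfaces~\cite{AF07,Kai}, and Lemma~\ref{lem:slide} is a variant of
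the basepoint invariance proved by Lipshitz--Sarkar~\cite{LS22}.

\section{Ribbon complexities}\label{sec:ribbon}

We use the terminology of~\cite{Sar20}. A concordance from $K$ to $K'$
in $\RR^3\times[0,1]$ is \emph{ribbon} if it has no births. One with
$j$ saddles exists if and only if $j$ disjoint band moves turn $K$
into the split union $K'\amalg U^j$ of $K'$ and a $j$-component
unlink. Such band moves are automatically oriented, since each of them
must increase the number of components. The \emph{band number} (or
fusion number) $b(K)$ is the least $j$ for which this is possible with
$K'=U$. The \emph{ribbon distance} $d(K,K')$ is the least $j$ such
that $K$ and $K'$ are joined by a chain of ribbon concordances, in
either direction, with at most $j$ saddles each. Thus
$d(K,U)\leq b(K)$.

We now describe a supply of ribbon knots. Tangles are stacked from top
to bottom, and $2n$ endpoints in a row are numbered $0,\dots,2n-1$. A
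bar denotes reflection in a horizontal line. Let $e_i$ be the
crossingless tangle with a cup and a cap at positions $i,i+1$, and let
$\sigma_i$ be the braid generator whose $0$-resolution is the identity
and whose $1$-resolution is $e_i$. For a braid $\beta$ we have
$\ol\beta=\beta^{-1}$. A \emph{matching} $u$ is a crossingless
matching of the endpoints, drawn as caps, so that $\ol u$ consists of
cups. Put
\[
p_n=(0\ 1)(2\ 3)\cdots(2n-2\ \ 2n-1).
\]

\begin{lemma}\label{lem:presentation}
  For every knot $K$ there are an integer $m\geq2$, a tangle diagram
  $Z_0$ with $2m$ endpoints at the bottom, and a matching $a_0$, such
  that
  \begin{enumerate}[leftmargin=*]
  \item $Z_0\ol p_m$ is a diagram of $K$, whose orientation points
    alternately up and down at the $2m$ points;
  \item $Z_0\ol a_0$ is a diagram of the unknot.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Write a Seifert surface of genus $g\geq1$ as a disk with $2g$ bands.
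  Cutting these bands is a collection of $2g$ oriented band moves that
  turn $K$ into the unknot. Each move takes place in a small ball
  meeting $K$ in two arcs. Drag the balls below the rest of the knot,
  so that in the $j$th ball, $0\leq j<2g$, the arcs are the cups
  $(4j\ \ 4j+1)(4j+2\ \ 4j+3)$ and the move replaces them by
  $(4j\ \ 4j+3)(4j+1\ \ 4j+2)$. The orientation alternates within each
  ball, because the move is oriented. Turning a ball by $\pi$ about a
  vertical axis reverses its pattern, so we can make the orientation
  alternate along the whole row. Take $m=4g$.
\end{proof}

For the unknot we will use the smaller choice
\begin{equation}\label{eq:unknot-data}
  m=2,\qquad Z_0=(0\ 3)(1\ 2),\qquad a_0=(0\ 1)(2\ 3).
\end{equation}

Given $d\geq1$ and data as in Lemma~\ref{lem:presentation}, put
\[
n=m+d,\qquad p=p_n,\qquad E=e_{2m}e_{2m+2}\cdots e_{2n-2}.
\]
Let $Z$ be obtained from $Z_0$ by moving its last endpoint from
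position $2m-1$ to position $2n-1$, and filling the gap with the $d$
small caps $(2m-1\ \ 2m),\dots,(2n-3\ \ 2n-2)$. Obtain $a$ from $a_0$
in the same way. Then $Z\ol p$ is planar isotopic to $Z_0\ol p_m$, and
its orientation still alternates.

\begin{lemma}\label{lem:ribbon}
  For every pure braid $\beta$ on $2n$ strands, the diagram
  \[
  J=Z\,\beta\,E\,\beta^{-1}\,\ol a
  \]
  represents a ribbon knot with $b(J)\leq d$.
\end{lemma}

\begin{proof}
  Straightening two zigzags shows that $ZE\ol a$ is planar isotopic to
  $Z_0\ol a_0$. It is therefore connected, and so is $J$, since
  $\beta$ is pure. The $d$ saddles that replace $E$ by the identity
  turn $J$ into $Z\beta\beta^{-1}\ol a$. This is isotopic to
  $Z\ol a=Z_0\ol a_0\amalg U^d$, an unlink with $d+1$ components.
\end{proof}

\section{Khovanov homology}\label{sec:khovanov}

A \emph{ground ring} is a commutative ring $R$ with two chosen
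elements $h,t$. The algebra $V=R[X]/(X^2-hX-t)$ is a Frobenius algebra
with
\[
\varepsilon(1)=0,\qquad\varepsilon(X)=1,\qquad
\Delta(1)=1\otimes X+X\otimes1-h\,1\otimes1,
\]
and it defines a link homology theory~\cite{Kho06}. Comultiplication
followed by multiplication is multiplication by $H=2X-h$. Lee's theory
over a ring $R'$ is the case $R=R'[t]$, $h=0$, where $V=R'[X]$.
Bar-Natan's is the case $R=\FF_2[h]$, $t=0$, where $H=h$. In Lee's
theory over a field with $2\neq0$, the homology of a knot is a free
$V$-module of rank one plus a torsion module, and the \emph{extortion
order} $\xo(K)$ is the least $k$ such that $X^k$ kills the torsion.

Every theory is a base change of the universal one, in which
$R=\ZZ[h,t]$ and $V=\ZZ[h,X]$ is a domain. \emph{We work in the
universal theory unless we say otherwise.} It is bigraded, and all our
maps will be homogeneous. Lee's theorem says that the homology of a
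knot is two-dimensional when $R$ is a field of characteristic zero and
$h^2+4t\neq0$~\cite{Lee05,MTV07}. Applied to the fraction field of
$\ZZ[h,t]$, it shows that the universal homology of a knot has rank
one over $V$.

For a point $z$ on a diagram $D$, away from the crossings, the
\emph{dot} $X_z$ is the chain map that multiplies the circle through
$z$ by $X$. All diagrams have a basepoint, and the dot there makes
$\CKh(D)$ a bounded complex of finitely generated free $V$-modules.
Its homotopy type is an invariant of the based link, since we may use
Reidemeister moves on $S^2$ that avoid the basepoint. All chain maps
and homotopies below are $V$-linear. In diagrams built from braids,
the basepoint lies on strand $0$, which our braids will not involve.

\begin{lemma}\label{lem:hom}
  If $D$ and $D'$ are summed at their basepoints, then
  \[
  \CKh(D\#D')\cong\CKh(D)\otimes_V\CKh(D'),\qquad
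  \CKh(D\#\ol{D'})\cong\Hom_V(\CKh(D'),\CKh(D)).
  \]
  In the second formula, a saddle on $D$ acts by composing on the left
  with its map, and a saddle on $\ol{D'}$ acts by composing on the
  right with the map of the reverse saddle.
\end{lemma}

\begin{proof}
  In each resolution, the connected sum fuses the two based circles.
  This gives the first formula, compatibly with saddles on either
  side. Reflection reverses the cube of resolutions. At corresponding
  vertices, pair the based circles by multiplication, and the other
  circles by $(x,y)\mapsto\varepsilon(xy)$. This $V$-valued pairing is
  perfect, and it makes merging and splitting adjoint. So
  $\CKh(\ol{D'})$ is the $V$-dual of $\CKh(D')$.
\end{proof}

We also need two standard complexes in Bar-Natan's category of
tangles~\cite{Bar05}. Put $\tau_i=\sigma_i\sigma_{i+1}\sigma_i$, and
\[
f_j(x,y)=\begin{cases}x-y&\text{if $j$ is odd,}\\
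x+y-h&\text{if $j$ is even.}\end{cases}
\]

\begin{lemma}\label{lem:twists}
  Let $s$ denote a saddle. The complex of $\sigma_i^k$, for $k\geq1$,
  is homotopy equivalent to
  \[
  1\xrightarrow{\ s\ }e_i\xrightarrow{\ f_1\ }e_i\xrightarrow{\ f_2\ }
  \cdots\xrightarrow{f_{k-1}}e_i,
  \]
  where $f_j$ is evaluated at the dots $X',X''$ on the upper and the
  lower arc of $e_i$. The complex of $\tau_i$ is homotopy equivalent
  to
  \[
  1\xrightarrow{\left(\begin{smallmatrix}s\\s\end{smallmatrix}\right)}
  e_i\oplus e_{i+1}
  \xrightarrow{\left(\begin{smallmatrix}s&-s\\-s&s\end{smallmatrix}\right)}
  e_ie_{i+1}\oplus e_{i+1}e_i.
  \]
\end{lemma}

\begin{proof}
  We use delooping and Gaussian elimination~\cite{Bar07}. To pass from
  $\sigma_i^k$ to $\sigma_i^{k+1}$, tensor with $1\to e_i$. Each
  resulting map $e_i\cdot1\to e_ie_i$ splits off a circle. It is a
  split injection with cokernel $e_i$, on which the dot $X^\circ$ of
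  the circle acts as $h-X''$. Cancel these injections. The remaining
  maps between copies of $e_i$ come from $f_j(X',X^\circ)$, which
  becomes $f_{j+1}(X',X'')$, and from the saddle
  $1\cdot e_i\to e_ie_i$, which becomes
  $X'+X^\circ-h=f_1(X',X'')$. Signs are removed by rescaling the
  terms.

  The cube of $\tau_i$ is
  \[
  1\to e_i\oplus e_{i+1}\oplus e_i\to
  e_ie_{i+1}\oplus e_ie_i\oplus e_{i+1}e_i\to e_ie_{i+1}e_i=e_i.
  \]
  Deloop $e_ie_i$ into two copies of $e_i$, according to the label $1$
  or $X$ on its circle. The first copy maps isomorphically to the last
  term, and each $e_i$ in degree one maps isomorphically to the second
  copy. After two cancellations we have the stated terms, and all six
  components of the differential are saddles up to sign. The equation
  $\partial^2=0$ determines these signs, up to rescaling the terms.
\end{proof}

From now on we place the last term of each of these complexes in
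homological degree zero.

\section{$X$-action on the Khovanov complex}\label{sec:x-action}

The formula for $\Delta(1)$ shows that if a saddle joins the arcs
through $z$ and $z'$, then
\begin{equation}\label{eq:tube}
  (\text{reverse saddle})\circ(\text{saddle})=X_z+X_{z'}-h.
\end{equation}

Let $D$ be an oriented based diagram with a checkerboard coloring.
Call a point \emph{positive} if the black region lies on the same side
of it, with respect to the orientation, as it does for the basepoint.
Define the \emph{signed dot} $x_z$ to be $X_z$ if $z$ is positive, and
$h-X_z$ otherwise. The two arcs at an oriented saddle have the same
sign, so~\eqref{eq:tube} holds for signed dots up to an overall sign.

Suppose $z$ and $z'$ lie on one strand, on the two sides of a
crossing. They have opposite signs, and they lie on different local
arcs in both resolutions of the crossing. Let $\xi$ be the reverse
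saddle at this crossing, with the signs of the cube. After changing
the overall sign of $\xi$ if necessary,
\begin{equation}\label{eq:homotopy}
  \partial\xi+\xi\partial=x_z-x_{z'},\qquad(x_z+x_{z'}-h)\,\xi=0.
\end{equation}
The first equation is~\eqref{eq:tube}. The second holds because
$x_z+x_{z'}-h=\pm(X_z-X_{z'})$ and the saddle is connected. Moreover,
$\xi$ commutes with all dots. Thus, up to homotopy, a signed dot
depends only on the link component. It also commutes up to homotopy
with Reidemeister maps, since we can slide it out of their way.

On a knot all signed dots are therefore homotopic to $X$, and we need
these homotopies to be coherent. Let $z_1,\dots,z_k$ be points on $D$,
and put
\[
A=V[Y_1,\dots,Y_k]/(Y_i^2-hY_i-t).
\]
We regard $V$-modules as $A$-modules by letting every $Y_i$ act as
$X$. Define a complex of $A$-modules
\[
\Res(D)=\bigoplus_{\bj\in\ZZ_{\geq0}^k}
\big(\CKh(D)\otimes_VA\big)\,\theta_\bj,
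\]
where $\theta_\bj$ has homological degree $-(j_1+\dots+j_k)$. The
differential is $\partial+\delta_1+\dots+\delta_k$. Here $\delta_i$
lowers $j_i$ by one and multiplies by $f_{j_i}(x_{z_i},Y_i)$, with the
Koszul sign; it is zero if $j_i=0$. This squares to zero because
$(x-Y)(x+Y-h)=0$ whenever $x$ and $Y$ are commuting roots of
$X^2-hX-t$.

\begin{lemma}\label{lem:slide}
  If $D$ is a knot diagram, there is an $A$-linear chain map
  $\psi\from\Res(D)\to\CKh(D)$ of degree zero such that
  $\psi(c\,\theta_\bzero)=c$ for all $c\in\CKh(D)$.
\end{lemma}

\begin{proof}
  If all the $z_i$ lie next to the basepoint, send $Y_i$ to $X$, send
  $\theta_\bzero$ to $1$, and send the other $\theta_\bj$ to zero.
  This is a chain map since $f_1(X,X)=0$.

  It now suffices to move one point $z_i$ past one crossing, by an
  $A$-linear chain map that fixes each $c\,\theta_\bzero$. Let $x,x'$
  be the old and new signed dots, let $\delta,\delta'$ be the old and
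  new $\delta_i$, and let $\partial'$ be the rest of the differential.
  Let $S$ lower $j_i$ by one, with the same Koszul sign as $\delta$.
  Then $S$, $\delta$ and $\delta'$ anticommute with $\partial'$ and
  with $\xi$, and
  \[
  \partial'\xi+\xi\partial'=x-x',\qquad
  \delta-\delta'=(x-x')S,\qquad
  \delta'S+S\delta=(x+x'-h)S^2.
  \]
  For $\Phi=\Id+\xi S$ we obtain
  \begin{align*}
  (\partial'+\delta')\Phi-\Phi(\partial'+\delta)
  &=(x'-x)S+(\partial'\xi+\xi\partial')S-\xi(\delta'S+S\delta)\\
  &=-\xi\,(x+x'-h)S^2,
  \end{align*}
  which vanishes by~\eqref{eq:homotopy}. So $\Phi$ is the required
  map.
\end{proof}

\section{Counting circles}\label{sec:circles}

Keep $m\geq2$, $d\geq1$ and $n=m+d$, and put $\nu=n-1$. Besides $p$,
we use the matchings
\begin{align*}
  q&=(0\ \ 2n-1)(1\ 2)(3\ 4)\cdots(2n-3\ \ 2n-2),\\
  r&=(0\ \ 2m-1)(1\ 2)\cdots(2m-3\ \ 2m-2)\,
     (2m\ \ 2m+1)\cdots(2n-2\ \ 2n-1).
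\end{align*}
Here they are for $m=d=2$.
\[
\begin{tikzpicture}[scale=0.4]
  \begin{scope}
    \foreach \i in {0,2,4,6}{\draw[knot] (\i,0) arc (180:0:0.5);}
    \node at (3.5,-0.8) {$p$};
  \end{scope}
  \begin{scope}[xshift=10cm]
    \foreach \i in {1,3,5}{\draw[knot] (\i,0) arc (180:0:0.5);}
    \draw[knot] (0,0) arc (180:0:3.5 and 1.5);
    \node at (3.5,-0.8) {$q$};
  \end{scope}
  \begin{scope}[xshift=20cm]
    \foreach \i in {1,4,6}{\draw[knot] (\i,0) arc (180:0:0.5);}
    \draw[knot] (0,0) arc (180:0:1.5 and 1.1);
    \node at (3.5,-0.8) {$r$};
  \end{scope}
\end{tikzpicture}
\]
For matchings $u,v$, let $\dist(u,v)$ be $n$ minus the number of
circles in $u\ol v$. It is symmetric, it vanishes when $u=v$, and it
changes by one under a saddle on $u$. We have
\[
\dist(p,q)=\nu,\qquad\dist(p,r)=m-1,\qquad\dist(q,r)=d.
\]

Define pure braids
\[
\varrho=\tau_1^2\tau_2^2\cdots\tau_{2n-3}^2,\qquad
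\alpha=\varrho^{4\nu+1}\big(\sigma_1^2\,\varrho^{4\nu+1}\big)^{\nu}.
\]
We call each $\varrho$ a \emph{round} and each $\varrho^{4\nu+1}$ a
\emph{block}. So $\alpha$ consists of $\nu+1$ blocks, separated by
$\nu$ copies of $\sigma_1^2$.

For $v\in\{p,r\}$, let $C_v$ be the complex obtained from
$\CKh(p\alpha\ol v)$ by applying Lemma~\ref{lem:twists} to every
$\tau_i$ and every separating $\sigma_1^2$. It lies in non-positive
degrees. Its degree zero part has one summand for each \emph{state}
$\kappa$, that is, each choice of $e_ie_{i+1}$ or $e_{i+1}e_i$ at
every $\tau_i$. The summand is $V^{\otimes c_v(\kappa)}$, where
$c_v(\kappa)$ is the number of circles in the resulting diagram.

To count these circles, note the following identities of planar
diagrams, closed circles included, where $\{j,k\}=\{i,i+1\}$:
\[
(e_je_k)(e_ke_j)=e_je_j,\qquad(e_je_k)(e_je_k)=e_je_k.
\]
So a state amounts to a word in which each $\tau_i^2$ is replaced by
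two letters chosen freely from $\{e_i,e_{i+1}\}$, and each separating
$\sigma_1^2$ is replaced by $e_1$. Changing the choice at one $\tau_i$
changes one letter.

Read this word from the top, starting with the matching $p$. If the
current matching $u$ contains the arc $(i\ \ i+1)$, then $ue_i$ is $u$
together with one closed circle. Otherwise $ue_i$ is a matching that
differs from $u$ by a saddle, and we say that the letter is a
\emph{move}. In both cases the new matching contains $(i\ \ i+1)$. This
defines a walk on matchings. If it ends at $u$, put
\[
\ell_v(\kappa)=(\text{number of moves})+\dist(u,v).
\]
Then
\begin{equation}\label{eq:circles}
  c_v(\kappa)=(\text{number of letters})+n-\ell_v(\kappa),
\end{equation}
and the number of letters does not depend on $\kappa$.

Call a round \emph{even} or \emph{odd} in a given state if all its
letters have even, respectively odd, index. Call it \emph{mixed}
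otherwise. An even round consists of the commuting letters
$e_2,e_4,\dots,e_{2n-2}$, each at least once, so it takes every
matching to $p$. Likewise, an odd round takes every matching to $q$. A
mixed round has two consecutive letters whose indices have opposite
parity. These indices differ by at most two, hence by exactly one, and
so the second letter is a move.

Let $\kappa_0$ be the state in which all rounds are even, and
$\kappa_1$ the state in which all rounds are odd.

\begin{lemma}\label{lem:barrier}
  The following hold.
  \begin{enumerate}[leftmargin=*]
  \item $\ell_p(\kappa_0)=\ell_p(\kappa_1)=2\nu$, while
    $\ell_r(\kappa_0)=2\nu+(m-1)$ and $\ell_r(\kappa_1)=2\nu-(m-1)$.
  \item $\ell_p(\kappa)\geq\ell_p(\kappa_0)$ for every state $\kappa$.
  \item If $\kappa$ has no odd round, then
    $\ell_r(\kappa)\geq\ell_r(\kappa_0)$.
  \item If $\kappa$ has exactly one odd round, then
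    $\ell_r(\kappa)\geq\ell_r(\kappa_0)+2d$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The walk of $\kappa_0$ leaves $p$ at each of the $\nu$ separating
  letters $e_1$, returns at the next letter $e_2$, and makes no other
  move. The walk of $\kappa_1$ goes from $p$ to $q$ in $\nu$ moves
  during the first round, and then stays at $q$. Since
  $\nu=d+(m-1)$, this gives (1).

  If $\kappa$ has an odd round, its walk visits $q$, and so
  $\ell_p(\kappa)\geq2\dist(p,q)=2\nu$. For everything that remains we
  may therefore assume that $\kappa$ has at most one odd round. We may
  also assume that its walk has fewer than $4\nu$ moves, because the
  largest lower bound claimed is $3\nu+d<4\nu$. Then each block has
  fewer than $4\nu$ mixed rounds. So it has at least two rounds that
  are not mixed, and one of those is even.

  Choose an even round in each block, and let $t_0<\dots<t_\nu$ be the
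  times at which these rounds end. The walk is at $p$ at each of these
  times. Between $t_{i-1}$ and $t_i$ it reads a letter $e_1$, after
  which it is not at $p$, so it makes at least two moves in this
  stretch. The moves after $t_\nu$, together with the final term
  $\dist(u,v)$, contribute at least $\dist(p,v)$. Hence
  \begin{equation}\label{eq:basic}
    \ell_v(\kappa)\geq2\nu+\dist(p,v)=\ell_v(\kappa_0),
  \end{equation}
  which proves (2) and (3).

  For (4), the walk also visits $q$. If it does so before $t_\nu$,
  then the stretch containing the visit begins and ends at $p$. It has
  at least $2\nu$ moves, of which we counted at most two. This
  improves~\eqref{eq:basic} by $2\nu-2$, which is at least $2d$ since
  $m\geq2$. If the visit comes after $t_\nu$, then the last
  contribution is at least
  \[
  \dist(p,q)+\dist(q,r)=\nu+d=\dist(p,r)+2d.\qedhere
  \]
\end{proof}

Let $g_i^v\in C_v$ be the element $1\otimes\dots\otimes1$ in the
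summand of $\kappa_i$. It is a cycle, since it lies in the last
degree. The $m-1$ saddles that join consecutive cups among the first
$m$ cups of $\ol p$ turn $\ol p$ into $\ol r$. Let $w\from C_p\to C_r$
be their map, and let $\ol w\from C_r\to C_p$ be the map of the
reverse saddles. Finally, make $C_v$ a complex of $A$-modules, with
$k=n-1$, by letting $Y_i$ act as the dot on the cap $(2i\ \ 2i+1)$ of
the matching $p$ at the top.

\begin{lemma}\label{lem:cocycles}
  There are $A$-linear chain maps $\lambda_p\from C_p\to V$ and
  $\lambda_r\from C_r\to V/(H^d)$, with targets in degree zero, such
  that
  \[
  \lambda_p(g_0^p)=\lambda_p(g_1^p)=\lambda_p(\ol wg_1^r)=1,\qquad
  \lambda_r(wg_0^p)=1,\qquad\lambda_r(wg_1^p)=0.
  \]
\end{lemma}

\begin{proof}
  Fix $v$, and write $c=c_v$ and $c_0=c(\kappa_0)$. If $v=p$, call
  every state \emph{admissible}. If $v=r$, call a state admissible if
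  it has no odd round. By~\eqref{eq:circles} and
  Lemma~\ref{lem:barrier}, admissible states have $c(\kappa)\leq c_0$.
  Two states that differ at one $\tau_i$ are each one saddle away from
  a common diagram, so $c(\kappa)\equiv c_0\pmod2$ for all $\kappa$.

  Let $\mu$ denote the multiplication map from any tensor power of $V$
  to $V$. It turns every dot into $X$. It is unchanged by
  precomposition with a merge, and is multiplied by $H$ under
  precomposition with a split. For $y$ in the summand of $\kappa$,
  define
  \[
  \lambda_v(y)=\begin{cases}
  H^{(c_0-c(\kappa))/2}\,\mu(y)&\text{if $\kappa$ is admissible,}\\
  0&\text{otherwise.}\end{cases}
  \]
  This is $A$-linear. We must show that it kills $\partial y$ for $y$
  in degree $-1$. A summand in that degree uses the middle term of one
  of the complexes of Lemma~\ref{lem:twists}, and last terms
  everywhere else. If the middle term belongs to a $\sigma_1^2$, then
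  $\partial y$ is a difference of two dots applied to $y$, and $\mu$
  kills it.

  If the middle term belongs to a $\tau_i$, let $c'$ be the number of
  circles in its diagram. Then
  $\partial y=\pm(s_\kappa y-s_{\kappa'}y)$, where $s_\kappa$ and
  $s_{\kappa'}$ are the saddles to two states that differ in one
  letter. Whether $s_\kappa$ merges or splits, we have
  $\mu(s_\kappa y)=H^{(c(\kappa)-c'+1)/2}\mu(y)$. So for admissible
  $\kappa$,
  \begin{equation}\label{eq:edge}
    \lambda_v(s_\kappa y)=H^{(c_0-c'+1)/2}\,\mu(y).
  \end{equation}
  The right side does not depend on $\kappa$, so the two terms cancel
  if both states are admissible. If neither is, both terms vanish. If
  $\kappa$ is admissible and $\kappa'$ is not, then $v=r$ and
  $\kappa'$ has exactly one odd round. By Lemma~\ref{lem:barrier}(4),
  \[
  c'\leq c(\kappa')+1\leq c_0-2d+1,
  \]
  so~\eqref{eq:edge} is divisible by $H^d$. Thus $\lambda_v$ is a
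  chain map.

  By Lemma~\ref{lem:barrier}(1), the $m-1$ saddles of $w$ reduce the
  number of circles of $\kappa_0$ by $m-1$. They are therefore all
  merges, and $wg_0^p=g_0^r$. In the same way $\ol wg_1^r=g_1^p$. The
  stated values follow, since $c_p(\kappa_1)=c_p(\kappa_0)$ and since
  $\kappa_1$ is not admissible for $v=r$.
\end{proof}

\section{Main theorem}\label{sec:main}

We now prove the results of Section~\ref{sec:introduction}, beginning
with the easier direction.

\begin{proof}[Proof of Theorem~\ref{thm:main}(\ref{it:bound})]
  Suppose $j\leq d$ band moves turn $K$ into $K'\amalg U^j$. We show
  that
  \begin{equation}\label{eq:splitting}
    \CKh(K)\simeq\CKh(K')\oplus N,\qquad H^d\simeq0\text{ on }N.
  \end{equation}
  Applying this along a chain of ribbon concordances, and changing the
  ground ring, gives the statement.

  Choose a diagram of $K$ in which the band moves are planar saddles,
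  with the basepoint on the part that becomes $K'$. Let
  $G\from\CKh(K)\to\CKh(K'\amalg U^j)$ be given by the saddles,
  followed by Reidemeister moves that make $U^j$ crossingless and
  disjoint from the diagram of $K'$. Let $\ol G$ be a homotopy inverse
  of the Reidemeister maps, followed by the reverse saddles. Let
  $\varepsilon$ and $\iota$ be the death and the birth of all of
  $U^j$, and put $F=\varepsilon G$ and $\ol F=\ol G\iota$. Both $F$
  and $\ol F$ preserve the bigrading. Write $x_0=X,x_1,\dots,x_j$ for
  signed dots on the components of $K'\amalg U^j$.

  The bands are the edges of a tree whose vertices are these
  components. By~\eqref{eq:tube}, $G\ol G\simeq\pm\prod(x_i+x_{i'}-h)$,
  with one factor for each edge $ii'$. If $i\neq0$ is a leaf, then
  creating the $i$th circle, multiplying by $x_i+x_{i'}-h$, and
  deleting the circle gives $\pm1$. Removing leaves one by one, we get
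  $F\ol F\simeq\pm\Id$. So $\CKh(K)\simeq\CKh(K')\oplus N$, where
  $\ol FF$ is null-homotopic on $N$.

  On $K$, every signed dot is homotopic to $X$. Hence
  $\ol GG\simeq\pm H^j$ by~\eqref{eq:tube}, and also $x_iG\simeq XG$
  and $\ol Gx_i\simeq X\ol G$ for every $i$. On the $i$th circle of
  $U^j$ we have the neck-cutting identity
  \[
  \pm\Id=x_i\iota_i\varepsilon_i+\iota_i\varepsilon_ix_i
  -h\,\iota_i\varepsilon_i.
  \]
  Inserting these $j$ identities between $\ol G$ and $G$ gives
  $\ol GG\simeq\pm H^j\ol FF$. Therefore $H^j\simeq\pm H^j\ol FF$,
  which is null-homotopic on $N$.
\end{proof}

The converse rests on the following factorization.

\begin{proposition}\label{prop:factor}
  For every knot $K$ and every $d\geq1$, there are a ribbon knot $J$
  with $b(J)\leq d$ and chain maps
  \[
  \CKh(K)\xrightarrow{\ \phi\ }\CKh(J)\xrightarrow{\ \pi\ }
  \CKh(K)/H^d\CKh(K)
  \]
  whose composite is homotopic to the quotient map. If $K=U$, so that
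  $\CKh(K)=V$, we can arrange that the homology class of $\phi(1)$ is
  torsion over $V$.
\end{proposition}

\begin{proof}
  Take $Z$, $a$ and $E$ from Section~\ref{sec:ribbon},
  using~\eqref{eq:unknot-data} if $K=U$. We use $Z\ol p$ as our
  diagram of $K$, with its cube in homological degrees from $0$ to the
  number of crossings. Choose $l$ so that $2l-1$ exceeds that number,
  and put
  \[
  \beta=\sigma_2^{2l}\sigma_4^{2l}\cdots\sigma_{2n-2}^{2l}\,\alpha,
  \qquad J=Z\beta E\beta^{-1}\ol a.
  \]
  By Lemma~\ref{lem:ribbon}, $J$ is a ribbon knot with $b(J)\leq d$.
  For $u\in\{Z,a\}$ and $v\in\{p,r\}$, let $C(u,v)$ be the complex
  obtained from $\CKh(u\beta\ol v)$ by applying Lemma~\ref{lem:twists}
  to each $\sigma_{2i}^{2l}$, and to $\alpha$ as in
  Section~\ref{sec:circles}. These simplifications are local, so they
  commute with the saddle maps $w$ and $\ol w$ at the bottom.

  \medskip\noindent\textbf{Step 1: cutting $J$ in half.} Put
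  \[
  E_p=e_2e_4\cdots e_{2m-2},\qquad E_r=e_1e_3\cdots e_{2m-3},
  \]
  and let $L_v$ be the diagram obtained from $J$ by replacing $E$ with
  $E_vE$. Only two strands pass through $E_vE$, and
  $L_v=(Z\beta\ol v)\#\ol{(a\beta\ol v)}$. By Lemma~\ref{lem:hom},
  \[
  \CKh(L_v)\simeq\Hom_V\big(C(a,v),C(Z,v)\big).
  \]
  There are $m-1$ saddles from $E_p$ to the identity, and $m-1$ more
  from the identity to $E_r$. They give chain maps
  \begin{equation}\label{eq:through}
    \Hom_V\big(C(a,p),C(Z,p)\big)\longrightarrow\CKh(J)
    \longrightarrow\Hom_V\big(C(a,r),C(Z,r)\big).
  \end{equation}
  On the strands $1,\dots,2m-1$, the composite cobordism from $E_p$ to
  $E_r$ is connected and has Euler characteristic
  $(2m-1)-2(m-1)=1$. So it is a disk. We also get a disk from $E_p$ to
  $E_r$ by performing the saddles of $w$ on the upper half, and their
  reflections on the lower half. The two disks have the same boundary,
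  so they induce the same map. Hence the
  composite~\eqref{eq:through} is homotopic to
  \begin{equation}\label{eq:composite}
    \chi\longmapsto w\circ\chi\circ\ol w.
  \end{equation}

  \medskip\noindent\textbf{Step 2: maps out of each half.} Let
  $C^+(u,v)\subset C(u,v)$ be the subcomplex in which every
  $\sigma_{2i}^{2l}$ contributes one of its $2l$ terms $e_{2i}$. The
  underlying diagram there is $(u\ol p)\#(p\alpha\ol v)$. Let $z_i$ be
  a point on the cup $(2i\ \ 2i+1)$ of $u\ol p$, for
  $1\leq i\leq n-1$. The orientation of $Z\ol p$ alternates along the
  $2n$ endpoints, as does the checkerboard coloring, so all the $z_i$
  are positive. The same holds for the crossingless diagram $a\ol p$,
  with the alternating orientation. Thus $x_{z_i}=X_{z_i}$. Comparing
  Lemma~\ref{lem:twists} with the definition of $\Res$, we see that
  $C^+(u,v)$ is the subcomplex of
  \[
  \Res(u\ol p)\otimes_AC_v
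  \]
  spanned by the $\theta_\bj$ with all $j_i\leq2l-1$. The rest of
  $C(u,v)$ maps into $C^+(u,v)$ only through terms in which some $j_i$
  equals $2l-1$.

  For $u=Z$, take $\psi\from\Res(Z\ol p)\to\CKh(K)$ from
  Lemma~\ref{lem:slide}. For $u=a$, define
  $\psi\from\Res(a\ol p)\to V$ by $\psi(c\,\theta_\bzero)=\mu(c)$,
  by $A$-linearity, and by zero on the other $\theta_\bj$. This is a
  chain map, since $\mu$ turns every dot into $X$. In both cases
  $\psi$ vanishes on the terms with some $j_i=2l-1$, because they have
  negative degree by our choice of $l$. So $\psi\otimes\lambda_v$,
  restricted to $C^+(u,v)$ and extended by zero, is a chain map
  $\Lambda^u_v$ on $C(u,v)$. We will use
  \begin{gather*}
    \Lambda^a_p\from C(a,p)\to V,\qquad
    \Lambda^Z_p\from C(Z,p)\to\CKh(K),\\
    \Lambda^Z_r\from C(Z,r)\to\CKh(K)/H^d\CKh(K).
  \end{gather*}

  \medskip\noindent\textbf{Step 3: the factorization.} Put
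  $g=g_0^p-g_1^p$, and let $y\in C(a,r)$ be the cycle
  $(1\otimes\dots\otimes1)\theta_\bzero\otimes g_1^r$. For
  $c\in\CKh(K)$, define
  \[
  \chi_c\from C(a,p)\to C(Z,p),\qquad
  \chi_c(x)=\Lambda^a_p(x)\cdot\big(c\,\theta_\bzero\otimes g\big).
  \]
  Then $c\mapsto\chi_c$ is a chain map, and we let $\phi$ be its
  composite with the first map of~\eqref{eq:through}. Let $\pi$ be the
  second map of~\eqref{eq:through}, followed by
  $\chi\mapsto\Lambda^Z_r(\chi(y))$. By~\eqref{eq:composite} and
  Lemma~\ref{lem:cocycles}, $\pi\phi$ is homotopic to
  \[
  c\longmapsto\Lambda^a_p(\ol wy)\cdot
  \Lambda^Z_r\big(c\,\theta_\bzero\otimes wg\big)
  =\lambda_p(\ol wg_1^r)\,\lambda_r(wg)\,c=c\pmod{H^d}.
  \]

  Finally, suppose $K=U$. Then $Z\beta\ol p$ is a knot, as $\beta$ is
  pure, so the homology of $C(Z,p)$ has rank one over $V$. The map
  $\Lambda^Z_p$ sends the cycle $\theta_\bzero\otimes g_0^p$ to $1$,
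  so its kernel on homology is torsion. It kills the cycle
  $\theta_\bzero\otimes g$, whose class is therefore torsion. Since
  $\phi(1)$ is the image of this cycle under a $V$-linear chain map,
  its class is torsion too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(\ref{it:converse})]
  Let $Q$ be the complex $V\xrightarrow{H^d}V$ in degrees $-1$ and
  $0$. For any complex $M$, the cone of $H^d$ on $M$ is $M\otimes_VQ$,
  and $H^d$ is null-homotopic on this cone. If $H^d$ is already
  null-homotopic on $M$, then the inclusion $M\to M\otimes_VQ$ has a
  left inverse.

  The complexes of knots are bounded and free, and
  $\CKh(K)\otimes_VQ\to\CKh(K)/H^d\CKh(K)$ is a quasi-isomorphism. So
  in Proposition~\ref{prop:factor} we may lift $\pi$ to a map into
  $\CKh(K)\otimes_VQ$, and then $\pi\phi$ is homotopic to the
  inclusion. Restricting to a summand and composing with a left
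  inverse as above, we conclude:
  \begin{itemize}
  \item[$(*)$] if $J$ is given by Proposition~\ref{prop:factor} for
    $K$, then every summand of $\CKh(K)$ on which $H^d$ is
    null-homotopic is a summand of $\CKh(J)$.
  \end{itemize}

  Let $J_d$ be the knot given by Proposition~\ref{prop:factor} for the
  unknot. By~\eqref{eq:splitting}, $\CKh(J_d)\simeq V\oplus N$ with
  $H^d\simeq0$ on $N$. The class of $\phi(1)$ is torsion, so it lies
  in the homology of $N$ and is killed by $H^d$. Hence there is a
  chain map $Q\to N$ sending the generator in degree zero to a
  representative of this class. Its composite with $\pi\from N\to Q$
  induces the identity on the homology $V/(H^d)$ of $Q$, and is
  therefore a homotopy equivalence. Thus, with a grading shift on $Q$,
  \begin{equation}\label{eq:Jd}
    \CKh(J_d)\simeq V\oplus N,\qquad N\simeq Q\oplus N'',\qquad
    H^d\simeq0\text{ on }N.
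  \end{equation}

  Now let $K$ be any knot. By Lemma~\ref{lem:hom} and~\eqref{eq:Jd},
  $\CKh(K)\otimes_VQ$ is a summand of $\CKh(K\#J_d)$. Apply $(*)$ to
  $K\#J_d$. We obtain a ribbon knot $J$ with $b(J)\leq d$ such that
  $\CKh(K)\otimes_VQ$ is a summand of $\CKh(J)$. This persists under
  base change. Over any ground ring, a summand $M$ of $\CKh(K)$ on
  which $H^d$ is null-homotopic is a summand of $M\otimes_VQ$, and
  hence of $\CKh(J)$.

  In Lee's theory over $\QQ$, the complex $\CKh(K)$ has a free summand
  of rank one. So $\QQ[X]/(X^d)$ is a summand of $\KhL(J)$, and
  $X^{d-1}\KhL(J)$ is not torsion-free. By Part~(\ref{it:bound}) this
  forces $d(J,U)\geq d$, and so $d(J,U)=b(J)=d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:summands}]
  The implication from (a) to (b) is
  Theorem~\ref{thm:main}(\ref{it:converse}), and (b) clearly implies
  (c). Assume (c). By Theorem~\ref{thm:main}(\ref{it:bound}), $M$ is a
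  summand of $V\oplus N'$ with $H^d\simeq0$ on $N'$. So
  $\Id_M\simeq\eta\zeta+\omega$, where $\zeta\from M\to V$ and
  $\eta\from V\to M$, and where $\omega$ factors through $N'$. The
  endomorphism $\zeta\eta$ of $V$ is killed by a power of $H$, so it
  is zero. Hence $\eta\zeta$ squares to zero, and $\omega$ is a
  homotopy equivalence. Since $H^d\omega\simeq0$, we get (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
  Take $J_d$ as in~\eqref{eq:Jd}. Over any ground ring we have
  $\Kh(J_d)\cong V\oplus P$, where $H^dP=0$ and $V/(H^d)$ is a direct
  summand of $P$. This gives the torsion orders in (1), and then
  \[
  d=\xo(J_d)\leq d(J_d,U)\leq b(J_d)\leq d.
  \]
  In (2), Theorem~\ref{thm:main}(\ref{it:bound}) shows that (a)
  implies (b), and (c) is a special case of (b). If (c) holds, then
  $fV\oplus fP\cong fV$. The projection to the first summand then
  gives a surjective endomorphism of the cyclic module $fV$. Such an
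  endomorphism is multiplication by a unit of $V/\mathrm{Ann}(f)$, so
  it is injective, and $fP=0$. Thus $f$ kills $V/(H^d)$, which is (a).
\end{proof}

\begin{example}
  For $J_d$ we have $m=2$, $n=d+2$ and $Z=q$, and we may take $l=1$.
  Explicitly,
  \[
  J_d=q\,\beta\,e_4e_6\cdots e_{2n-2}\,\beta^{-1}\,\ol a,\qquad
  \beta=\sigma_2^2\sigma_4^2\cdots\sigma_{2n-2}^2\,\alpha,
  \]
  where $a=(0\ 1)(2\ \ 2n-1)(3\ 4)(5\ 6)\cdots(2n-3\ \ 2n-2)$. This
  diagram has $O(d^3)$ crossings; we have made no attempt to
  economize.
\end{example}

\begin{example}
  The bound is attained at every knot $K$, not just at the unknot.
  Summing $K$ with the ribbon concordance from $J_d$ to $U$ gives
  $d(K\#J_d,K)\leq d$. Over $\QQ$, Lemma~\ref{lem:hom}
  and~\eqref{eq:Jd} show that $\KhL(K)\oplus\QQ[X]/(X^d)$ is a summand
  of $\KhL(K\#J_d)$. So $X^{d-1}\KhL(K\#J_d)$ has strictly more
  torsion than $X^{d-1}\KhL(K)$, and $d(K\#J_d,K)=d$.
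\end{example}

\begin{example}
  Take $d=1$ in Theorem~\ref{thm:main}(\ref{it:converse}), and set
  $h=X=0$. The cone becomes two copies of the reduced integral
  Khovanov complex of $K$. Hence the reduced Khovanov homology of
  every knot is, up to a shift, a direct summand of that of a ribbon
  knot with a single band.
\end{example}

\end{document}
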